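# Trait substitution with arbitrarily small mutation steps: the sharp mutation threshold and the canonical equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat proved that a logistic birth–death process with population scale $K$, mutation probability $u\ll 1/(K\log K)$ and mutation steps of fixed size converges to the trait substitution sequence. For a real trait, we let the step size $\sigma$ tend to zero at any subexponential rate. We prove that the substitution limit holds if and only if $Ku\log(1+K^2\sigma^2)\to0$. Under the same condition, the population follows the canonical equation of adaptive dynamics on the longer evolutionary time scale.

## 1. Introduction and results

### 1.1 The model

We use the model of [C] with traits in $\mathbb R$. In a population with traits $x_1,\dots,x_N$, individual $i$ gives birth at rate $b(x_i)$ and dies at rate $d(x_i)+K^{-1}\sum_j\alpha(x_i,x_j)$. With probability $u\mu(x_i)$ the child has trait $x_i+\sigma h$, where $h$ has law $m(x_i,dh)$. Otherwise it has trait $x_i$. Here $u=u_K\in(0,1]$ and $\sigma=\sigma_K>0$. Put

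$$\bar n(x)=\frac{b(x)-d(x)}{\alpha(x,x)},\qquad f(y,x)=b(y)-d(y)-\alpha(y,x)\bar n(x),\qquad g(x)=\partial_1f(x,x),$$

$$\gamma=\frac{\bar n g}{b},\qquad m_2(x)=\int h^2\,m(x,dh),\qquad v=Ku\sigma^2,\qquad \kappa_K=K\sigma .$$

We assume the following throughout.

* **(A1)** The functions $b,d,\alpha$ are $C^2$ and bounded, with bounded first and second derivatives, and $d\ge0$. The function $\mu\le1$ is Lipschitz. The functions $b-d$, $\alpha$, $\mu$ have positive lower bounds.
* **(A2)** The law $m(x,\cdot)\neq\delta_0$ is supported in $[-1,1]$ and is Lipschitz in $x$ for the Wasserstein-1 distance.
* **(A3)** We have $\sigma\to0$, $\log(1/(u\sigma))=o(K)$ and $\kappa_K\to\kappa\in[0,\infty]$. If $\kappa=0$, each $m(x,\cdot)$ is centred.
* **(A4)** Initially there are $N_0$ individuals, all of trait $x_0$, where $N_0/K\to\bar n(x_0)$ and $g(x_0)\ne0$. By reflection we take $g(x_0)>0$.

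The lower bound on $u\sigma$ is the analogue of the lower bound on $u$ in [C].

### 1.2 Previous results

* Champagnat [C] takes $\sigma=1$, $\log(1/u)=o(K)$ and $Ku\log K\to0$. Assuming that invasion implies fixation, he proves convergence of finite-dimensional distributions to the trait substitution sequence (TSS).
* Champagnat and Méléard [CM] allow coexistence, and obtain the canonical equation of [DL] by letting $\sigma\to0$ afterwards. Champagnat and Lambert [CL] (finite populations) and Paul [P] (power-law mutation rates) also take successive limits.
* The best simultaneous limit that I know for this model is due to Baar, Bovier and Champagnat [BBC]. For a real trait and lattice-valued steps, they prove the canonical equation if, for some $a>0$,
$$K^{-1/2+a}\ll\sigma\ll1,\qquad e^{-K^a}\ll u\ll\frac{\sigma^{1+a}}{K\log K}.$$
* Champagnat and Hass [CH] prove the canonical equation for a Moran model of constant size with centred steps, $u=1$ and $K^{-C\log K}\ll\sigma\ll K^{-2-a}$. They leave the logistic model for future work. As I recall, they also suggest that the exponent $2$ can be lowered to $3/2$.

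For Moran models, [HGSTW] treats the critical mutation rate under strong selection, and [BHTW] treats a single sweep under moderate selection.

### 1.3 New results

Our condition is

$$Ku\,\log(1+K^2\sigma^2)\longrightarrow0. \tag{$\star$}$$

At $\sigma=1$ it is Champagnat's condition. For $\kappa>0$ define

$$\Pi(x,dh)=\mu(x)b(x)\,\frac{\gamma(x)h}{1-e^{-\kappa\gamma(x)h}}\,m(x,dh),\qquad F(x)=\int h\,\Pi(x,dh).$$

The fraction is extended by continuity, and means $(\gamma(x)h)_+$ if $\kappa=\infty$. For $\kappa=0$ put $F=\frac12\mu\bar n g\,m_2$. In all cases $F$ is Lipschitz.

When $\kappa=\infty$, $Ku\sigma\Pi$ is the TSS jump rate of [C] to first order in $\sigma$. When $\kappa<\infty$, Kimura's fixation probability [K] replaces the branching survival probability, and deleterious mutations can fix.

If $\kappa>0$, let $\Delta=\sigma$, and let $X$ be the compound Poisson process with jump measure $\Pi(x_0,\cdot)$. If $\kappa=0$, let $\Delta=1/K$, the scale on which selection becomes visible. In that case let $X$ be Brownian motion with drift $F(x_0)$ and variance $(\mu b m_2)(x_0)$ per unit time. In both cases $X_0=0$.

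**Theorem 1 (substitution limit and its sharp range).** *Under $(\star)$, the process*

$$\frac1K\sum_i\delta_{(x_i(t\Delta/v)-x_0)/\Delta},\qquad t\ge0,$$

*converges to $\bar n(x_0)\delta_{X_t}$ in finite-dimensional distributions, for the weak topology. Conversely, this convergence implies $(\star)$, unless $X\equiv0$.*

The case $X\equiv0$ occurs only if $\kappa=\infty$ and $m(x_0,(0,1])=0$.

**Theorem 2 (canonical equation).** *Assume $(\star)$. Let $\dot{\mathsf x}=F(\mathsf x)$ with $\mathsf x_0=x_0$, and suppose that $g(\mathsf x_t)>0$ on $[0,T]$. Then, in probability,*

$$\sup_{t\le T}\Big(\max_i|x_i(t/v)-\mathsf x_t|+\big|N_{t/v}/K-\bar n(\mathsf x_t)\big|\Big)\longrightarrow0 .$$

If $\kappa=\infty$ or $m$ is centred, then $F$ vanishes where $g$ does, so every $T$ is allowed. If $m$ is symmetric, then $F=\frac12\mu\bar n g\,m_2$ for every $\kappa$. The classical canonical equation then holds in the whole range $(\star)$. For asymmetric $m$ and $0<\kappa<\infty$, the equation is in general different.

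To compare ranges, write $\sigma=K^{-s}$ and $u=K^{-w}$, with $s>0$ and $w\ge0$.

| Result | Range |
|---|---|
| [BBC] | $s<1/2$ and $w>1+s$ |
| [CH], Moran model | $s>2$ and $w=0$ |
| Theorems 1 and 2 | every $s>0$, and $w>\min(1,3-2s)$ |

Thus the barrier $\sigma\gg K^{-1/2}$ and the factor $\sigma^{1+a}$ of [BBC] both disappear, and $u=1$ is allowed as soon as $\sigma\ll K^{-3/2}$. As in [BBC], the trait is one-dimensional and stays away from the zeros of $g$. Necessity of $(\star)$ is claimed for Theorem 1 only.

The two ends of $(\star)$ match heuristic criteria for the absence of interference in population genetics [GL, DF, GWND]. Section 4 uses the perturbed test function method [PSV]. The proofs work with frequencies instead of numbers of individuals. Fluctuations of $N$ then change fitness differences only by a factor $1+o(1)$, however small $\sigma$ is.

## 2. Localisation

We assume $(\star)$ in Sections 2–4. Constants $c,C>0$ do not depend on $K$, which is taken large. They do not depend on the small parameter $\eta$ unless this is indicated. Terms $o(1)$ may depend on $\eta$.

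A state is $\nu=\sum_i\delta_{x_i}$, and $p=\nu/N$. We write $\langle\cdot\rangle$, $\mathrm{Var}$ and $\mathrm{Cov}$ for moments under $p$, and set $\bar x=\langle x\rangle$ and $V=\mathrm{Var}(x)$. Let $d_\nu(x)=d(x)+K^{-1}\sum_j\alpha(x,x_j)$, $b_i=b(x_i)$ and $d_i=d_\nu(x_i)$.

From now on $f$ denotes a generic function. With $\nabla_i^\pm f=f(\nu\pm\delta_{x_i})-f(\nu)$, the generator is $L=L_0+L_1$, where

$$L_0f=\sum_i(b_i\nabla^+_if+d_i\nabla_i^-f),\qquad L_1f=u\sum_i\mu(x_i)b_i\int[f(\nu+\delta_{x_i+\sigma h})-f(\nu+\delta_{x_i})]\,m(x_i,dh).$$

If $f\le\tilde f$ everywhere, with equality at $\nu$, then $Lf(\nu)\le L\tilde f(\nu)$. We use this for minima of functions. Since $\nabla_i^\pm\langle\phi\rangle=\pm(\phi(x_i)-\langle\phi\rangle)/(N\pm1)$,

$$L_0\langle\phi\rangle=\mathrm{Cov}(r,\phi),\qquad r=\tfrac N{N+1}b-\tfrac N{N-1}d_\nu. \tag{1}$$

Fix a compact interval $J$ on which $g>0$ and whose interior contains $\mathsf x([0,T])$. For Theorem 1, take any small $T>0$. Call a state *$\eta$-regular* if $\bar x\in J$, $|N/K-\bar n(\bar x)|\le\eta$, and its support has diameter at most $\eta^2$.

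**Lemma 1.** *Fix a small $\eta>0$. The probability that $\eta$-regularity first fails before time $T/v$, and does so at a state with $\bar x\in J$, tends to $0$.*

*Proof.* We stop the process when regularity fails.

*Population size.* Let $R=N/K-\bar n(\bar x)$. Its jumps are $O(1/K)$ and occur at rate $O(K)$, and $LR=-\alpha(\bar x,\bar x)(N/K)R+O(\eta^2)$. Hence $Le^{\pm\eta^2KR}$ is negative when $\pm R\ge\eta/2$, and is always at most $CKe^{\eta^3K/2}$. So $|R|$ exceeds $\eta$ with probability at most $C(1+KT/v)e^{-\eta^3K/2}$. This tends to $0$ by (A3).

*Motion of lineages.* A *round* is a time interval of length $B\log K$, where $B=B(\eta)$ is chosen below. It is *tame* if no lineage acquires $\sigma^{-1/2}$ or more mutations during it. In a tame round, every lineage moves by at most $\sqrt\sigma$.

Give weight $(e/u)^k$ to an individual whose lineage has acquired $k$ mutations in the round. The expected total weight, dead individuals included, grows at exponential rate at most $(1+e)\sup b$. A round therefore fails to be tame with probability at most

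$$K^{C_\eta}(u/e)^{\sigma^{-1/2}}\le\sigma^3 .$$

For the inequality, note that either $\sigma\le1/K$, or else $u\le1/K$ by $(\star)$.

*Contraction.* Suppose that a round starts with diameter greater than $\eta^2/2$. Let $n_+$ and $n_-$ be the sizes of the families founded by the individuals in the top and bottom thirds of the initial range. While the round is tame, these families are at distance at least $\eta^2/7$. Also $(b-d_\nu)'\ge c$ on the range. So, while both sizes exceed a large constant $n_\eta$,

$$L\log(n_+/n_-)\ge c\eta^2-C/n_\eta\ge c\eta^2/2 .$$

Since $|\log(n_+/n_-)|\le C\log K$, this phase has expected length at most $C_\eta\log K$. Individual birth rates are bounded above and death rates are bounded below. Hence a family of size at most $n_\eta$ dies out in unit time with probability bounded below. Choose $B$ large. Then, with probability at least $c_\eta>0$, the round is not tame, or regularity fails, or one of the two families dies out.

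*Diameter.* An *attempt* starts when a mutation takes the diameter above $\eta^2/2$. It ends when the diameter returns to at most $\eta^2/2$, or when regularity fails. Divide it into rounds, and let $n=\lfloor\eta^2/(20\sqrt\sigma)\rfloor$.

During $n$ tame rounds the diameter stays below $0.61\eta^2$. Extinction of either family ends the attempt, because $\frac23(0.61\eta^2)+2\sqrt\sigma<\eta^2/2$. An attempt therefore exceeds diameter $\eta^2$ with probability at most $n\sigma^3+(1-c_\eta)^n=o(\sigma^2)$. The expected number of attempts is at most the expected number of mutations, which is $O(KuT/v)=O(\sigma^{-2})$. ∎

Choose $\eta_K\to0$ so slowly that Lemma 1 still holds. In $\eta_K$-regular states, $r'=g(\bar x)+o(1)$ on the range of the population, and $b_i,d_i=b(\bar x)+o(1)$. Thus

$$L_0\bar x=(g(\bar x)+o(1))V,\qquad |L_1\bar x|\le C\min(u\sigma,v). \tag{2}$$

Here we used $u\sigma=v/\kappa_K$, and $L_1\bar x=0$ when $\kappa=0$.

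The martingale $M_t=\bar x_t-x_0-\int_0^tL\bar x$ has bracket growing at rate at most $C(V+u\sigma^2)/K$. Put $A_t=\int_0^t(v+V)\,ds$. Let $\tau$ be the minimum of $T/v$, the first failure of $\eta_K$-regularity, and the first time that $|M|>K^{-1/4}$.

By (2) and compactness of $J$, we have $A_\tau\le C$. Doob's inequality and Lemma 1 then give

$$\mathbb P(\tau<T/v,\ \bar x_\tau\in J)\to0. \tag{3}$$

Choose $\beta=\beta_K\to0$ with $\beta\gg\eta_K+\sigma+K^{-1/4}$. Let $S_j=\tau\wedge\inf\{t:A_t\ge j\beta\}$. The first $C/\beta$ *windows* $[S_j,S_{j+1})$ cover $[0,\tau)$, and in each of them $\bar x$ moves by $O(\beta)$.

Within a window, $b,\mu,\bar n,\gamma,F,m,\Pi$ written without a trait argument are frozen at $\bar x_{S_j}$. All estimates are uniform over windows and over the states in them.

**Reduction of Theorem 2.** It suffices to prove that, in probability,

$$\max_k\Big|\sum_{j<k}\xi_j\Big|\to0,\qquad \xi_j=\bar x_{S_{j+1}}-\bar x_{S_j}-F(\bar x_{S_j})\,v\,(S_{j+1}-S_j). \tag{4}$$

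Indeed, (4) gives $\sup_{t\le\tau}|\bar x_t-x_0-v\int_0^tF(\bar x_s)ds|\to0$. By Gronwall's lemma, $\sup_{t\le\tau}|\bar x_t-\mathsf x_{vt}|\to0$. Then (3) gives $\mathbb P(\tau=T/v)\to1$, and regularity gives the theorem.

**Reduction of the convergence in Theorem 1.** Let $X^K_t=(\bar x_{(t\Delta/v)\wedge S_1}-x_0)/\Delta$, and let $\mathcal A$ be the generator of $X$. For fixed $s<t$ put

$$R_\phi=\mathbb E\Big[\phi(X^K_t)-\phi(X^K_s)-\int_s^t\mathcal A\phi(X^K_{t'})\,dt'\ \Big|\ \mathcal F_{s\Delta/v}\Big].$$

It suffices to prove, for all $s<t$ and for sines and cosines $\phi$,

$$\mathbb EA_{(t\Delta/v)\wedge S_1}=O(\Delta),\qquad \Delta^{-1}\langle|x-\bar x|\rangle_{t\Delta/v}\to0\ \text{ in probability},\qquad \mathbb E|R_\phi|\to0. \tag{5}$$

The first statement and (3) give $\mathbb P(S_1\le t\Delta/v)\to0$. Exponentials $e^{i\theta x}$ are eigenfunctions of $\mathcal A$, so the third statement is an approximate linear integral equation. Solving it gives

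$$\mathbb E\big[Z_Ke^{i\theta(X^K_t-X^K_s)}\big]-\mathbb E[Z_K]\,\mathbb Ee^{i\theta X_{t-s}}\to0$$

for all $\mathcal F_{s\Delta/v}$-measurable $Z_K$ with $|Z_K|\le1$. Hence $X^K\to X$ in finite-dimensional distributions. The second statement and regularity then give convergence of the measures.

## 3. The case $\kappa=\infty$

Here $Ku\log\kappa_K\to0$, $u=o(\sigma)$ and $u\sigma=o(v)$. Fix a small $\eta>0$ and put $\rho=\eta\sigma$, so that $K\rho\to\infty$. We work in one window.

Let $w\ge0$ be nondecreasing and $o(1)$ on the population, and let $W=K\langle w\rangle$. The jumps of $W$ under $L_0$ are $o(1)$. Write the covariance in (1) as a double integral of products of increments. A second-order expansion then gives

$$L_0(1-e^{-W})=\frac{Kb}{\bar n}e^{-W}\big[(\gamma+o(1))\,\mathrm{Cov}(x,w)-(1+o(1))\,\mathrm{Var}(w)\big]. \tag{6}$$

### 3.1 Upper bound

**Lemma 2.** *For each $\varphi\in C^1$ with $0\le\varphi'\le1$ there is a function $\Phi_\varphi$ of the state with the following properties. Writing $D=\Phi_{\rm id}-\bar x$,*

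$$-C\rho\le\Phi_\varphi-\varphi(\bar x)\le D+C\rho,\qquad \tfrac12\langle|x-\bar x|\rangle-C\rho\le D\le\operatorname{diam}(\operatorname{supp}\nu)+C\rho. \tag{7}$$

*In the window,*

$$L\Phi_\varphi\le Ku\sigma\int[\varphi(\bar x+\sigma h)-\varphi(\bar x)]\,\Pi(dh)+C\eta(v+V). \tag{8}$$

*Proof.* Let $\gamma_+=(1+\eta)\gamma$. For $z\ge\ell$ put $\omega_z(x)=(x-\ell)1_{x>z}$ and $W_z=K\gamma_+\langle\omega_z\rangle$. Take a convex $C^2$ function $G$ with slope $-2$ on $(-\infty,1]$, slope $\eta$ on $[2,\infty)$, $G(2)=0$ and $G''\le C$. Define

$$\Phi_\varphi=\min_{\ell\in\mathbb R}\Big\{\varphi(\ell)+\int_\ell^\infty\varphi'(z)(1-e^{-W_z})\,dz+\rho\,G\Big(\frac{\bar x-\ell}\rho\Big)\Big\}.$$

*The minimiser.* For almost every $\ell$, the derivative of the expression in braces is

$$\varphi'(\ell)e^{-W_\ell}-\int_\ell^\infty\varphi'(z)K\gamma_+\,p(z,\infty)\,e^{-W_z}dz-G'\big((\bar x-\ell)/\rho\big).$$

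We have $W_z\ge K\gamma_+\langle(x-z)_+\rangle$, and the right side has $z$-derivative $-K\gamma_+p(z,\infty)$. So the integral lies in $[0,1]$. Also $W_\ell\ge K\gamma(\bar x-\ell)$. The derivative is therefore positive for $\ell>\bar x-\rho$ and negative for $\ell<\bar x-2\rho$. The minimum is attained with $\rho\le\bar x-\ell\le2\rho$.

*Proof of (7).* The bounds on $\Phi_\varphi$ follow from the location of the minimiser; for the upper one, insert the minimiser for $\mathrm{id}$. The upper bound on $D$ holds because $W_z=0$ above the support. By concavity,

$$1-e^{-W_z}\ge p(z,\infty)\big(1-e^{-K\gamma(z-\ell)}\big).$$

The integral of the right side is at least $\langle(x-\bar x)_+\rangle-1/(K\gamma)$. This gives the lower bound on $D$.

To prove (8), we may hold $\ell$ fixed at a minimiser. By (2), the term containing $G$ contributes at most

$$C\eta V+Cu\sigma+C(V+u\sigma^2)/(K\rho)\le C\eta(v+V).$$

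*Action of $L_0$ on the integral.* Suppose first that $p(z,\infty)\le\eta/3$. Then $\mathrm{Var}(\omega_z)\ge(1-\eta/3)\langle\omega_z^2\rangle$. Also $\mathrm{Cov}(x,\omega_z)\le\langle\omega_z^2\rangle$, because $\ell\le\bar x$. So (6) is nonpositive.

Otherwise $W_z\ge c\eta K(z-\ell)$, and

$$\mathrm{Cov}(x,\omega_z)-\mathrm{Var}(\omega_z)=\langle(\ell-x)1_{x\le z}\rangle\langle\omega_z\rangle\le\langle\omega_z\rangle V/\rho .$$

In this case (6) is at most $CW_ze^{-W_z}V/\rho\le Ce^{-W_z/2}V/\rho$. Integrating over $z$ gives at most $CV/(\eta K\rho)=o(V)$.

*Action of $L_1$ on the integral.* Steps $h\le0$ contribute a nonpositive amount. Since $1-e^{-W}$ is 1-Lipschitz, a step $h>0$ from a parent $x$ contributes at most

$$\frac{K\gamma_+}{N+1}\,[\Omega(x+\sigma h)-\Omega(x)],\qquad\Omega(x)=(x-\ell)_+(\varphi(x)-\varphi(\ell)).$$

We have $|\Omega'(x)|\le2|x-\ell|$. Treating $|x-\ell|\le\sigma$ and $|x-\ell|>\sigma$ separately gives

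$$\Omega(x+\sigma h)-\Omega(x)=\sigma h\,[\varphi(\bar x+\sigma h)-\varphi(\bar x)]+O(\sigma|x-\bar x|+\sigma\rho).$$

Summing over parents yields the main term of (8), with error at most $C\eta v+CKu\sigma\sqrt V$. Finally, $Ku\sigma\sqrt V\le\eta v+KuV/\eta$, and $Ku\to0$. ∎

### 3.2 Lower bound

**Lemma 3.** *Let $t_*=\eta^2\sigma/v$. Start from any state of a window, and let $\zeta$ be a stopping time no later than the end of the window. Then*

$$\mathbb E[\bar x_{\zeta\wedge t_*}-\bar x_0]\ge(F-C\eta)\,vt_*-C\sigma\,\mathbb P(\zeta<t_*).$$

*Proof.* Translate so that $\bar x_0=0$, and replace $\zeta$ by $\zeta\wedge t_*$. By (2), $\mathbb E\bar x_\zeta\ge c\,\mathbb E\int_0^\zeta V-o(\sigma)$. We may assume that $\mathbb E\bar x_\zeta\le F\eta^2\sigma$ and $\mathbb P(\zeta<t_*)\le\eta^2$, since otherwise the claim is immediate.

It follows that $\mathbb E\int_0^\zeta V\le C\sigma$. The martingale part of $\bar x$ therefore has a supremum of $L^2$ norm $O(\sqrt{\sigma/K})=o(\sigma)$. With $x^*=\sup_{t\le\zeta}\bar x_t$, equation (2) gives

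$$\mathbb Ex^*\le\mathbb E\bar x_\zeta+o(\sigma),\qquad \mathbb E\sup_{t\le\zeta}(-\bar x_t)=o(\sigma). \tag{9}$$

Put $q(z)=\mathbb P(x^*\ge z-\rho/2)+\mathbb P(\zeta<t_*)$. By Markov's inequality, $q(z)\le C\eta$ for $z\ge\rho$.

All weights below are nondecreasing and satisfy $0\le w\le C\sigma$. Separating the weight gained from the weight lost at a mutation gives

$$L_1(1-e^{-W})\ge e^{-W}\Big[(1-o(1))Ku\mu b\iint w(x+\sigma h)\,m(x,dh)\,p(dx)-CuW\Big]. \tag{10}$$

*Step 1: small weights.* Let $z\ge\rho$, and let $w\le\gamma\rho/4$ vanish on $(-\infty,z]$. We claim that every stopping time $S'\le\zeta\wedge(1-\eta)t_*$ satisfies

$$\mathbb E[1-e^{-W(S')}]\le q(z)+o(1). \tag{11}$$

While $\bar x<z-\rho/2$, we have $\mathrm{Cov}(x,w)\ge\rho\langle w\rangle/2$ and $\mathrm{Var}(w)\le\gamma\rho\langle w\rangle/4$. By (6), (10) and $u=o(\sigma)$, it follows that $L(1-e^{-W})\ge c\rho We^{-W}$. The same holds for $\lambda w$ with $0<\lambda\le1$. Hence

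$$1-\exp\big(-e^{-c\rho(t-S')}W(t)\big),\qquad t\ge S',$$

is a submartingale until time $\zeta$ or until $\bar x\ge z-\rho/2$. Since $W\le C\kappa_K$, this process is $o(1)$ when $t-S'=2\log\kappa_K/(c\rho)$. By $(\star)$, that duration is $o(t_*)$. Optional stopping proves (11).

Now define

$$S=\inf\{t:p_t(\rho,\infty)\ge\kappa_K^{-1/2}\}\wedge(1-2\eta)t_*\wedge\zeta .$$

Applying (11) to $w=(\gamma\rho/4)1_{x>\rho}$ gives $\mathbb P(S<(1-2\eta)t_*)\le C\eta$. In particular, the initial state is below the threshold $\kappa_K^{-1/2}$. So $p_S(\rho,\infty)\le\kappa_K^{-1/2}+C/K$.

*Step 2: nearly optimal weights.* For $2\rho\le z\le\sigma$ let

$$w_z(x)=(1-\eta)\gamma\min(x-\rho,\sigma)1_{x>z},\qquad W_z=K\langle w_z\rangle .$$

We claim that, uniformly in $z$,

$$\mathbb E[1-e^{-W_z(S)}]\le q(z)+\mathbb P(\zeta<t_*)+o(1). \tag{12}$$

Let $w=\lambda w_z$ with $0<\lambda\le1$. The double-integral formula for the covariance gives $\mathrm{Cov}(x,w)\ge p(-\infty,\rho]\,\langle(x-\rho)w\rangle$. Also $\mathrm{Var}(w)\le(1-\eta)\gamma\langle(x-\rho)w\rangle$. By (6),

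$$p(\rho,\infty)\le\eta/2\quad\Longrightarrow\quad L_0(1-e^{-W})\ge2c_1\eta\rho\,We^{-W} \tag{13}$$

for a constant $c_1>0$.

Let $\lambda_t=e^{-c_1\eta\rho(t-S)}$. It reaches $\eta/4$ after a time $C_\eta/\sigma=o(t_*)$. Put $S'=(S+C_\eta/\sigma)\wedge\zeta$.

We first show that $\pi=p(\rho,\sigma]$ stays small on $[S,S']$. By (1),

$$L\pi\le C\pi\langle(\sigma-x)_+\rangle+Cu\le a\pi+Cu,\qquad a=C\big(\sigma+(-\bar x)_++\sqrt V\big).$$

By (9) and Cauchy–Schwarz, $\int_S^{S'}a$ is bounded in probability. The process $\pi_t\exp(-\int_S^ta)-Cu(t-S)$ is a supermartingale. It starts at $o(1)$ and is bounded below by $-o(1)$. Hence $\sup_{[S,S']}\pi\to0$ in probability.

While $\pi\le\eta/4$, the drift of $1-e^{-\lambda_tW_z}$ is at least $-o(\sigma)$. Indeed, if $p(\sigma,\infty)\le\eta/4$, the drift is nonnegative by (10) and (13). Otherwise $W=\lambda_tW_z\ge c_\eta\kappa_K$, and by (6) and (10) the drift is at least $-C\sigma We^{-W}$. Therefore

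$$\mathbb E[1-e^{-W_z(S)}]\le\mathbb E[1-e^{-(\eta/4)W_z(S')}]+\mathbb P(\zeta<t_*)+o(1).$$

Now (11) gives (12).

*Step 3: mutation input.* For $|x|\le\rho$,

$$\int_{2\rho}^\sigma w_z(x+\sigma h)\,dz\ge(1-\eta)\gamma\sigma^2(h-3\eta)_+^2 .$$

Before time $S$, (13) applies and absorbs the loss term in (10). Since $W_z\le W_{2\rho}$, Dynkin's formula gives

$$\int_{2\rho}^\sigma\mathbb E[1-e^{-W_z(S)}]\,dz\ge(F-C\eta)_+\,v\ \mathbb E\int_0^Se^{-W_{2\rho}(t)}\,p_t[-\rho,\rho]\,dt. \tag{14}$$

The last expectation is at least $(1-C\eta)t_*$, for the following three reasons.

* By Step 1, $\mathbb ES\ge(1-C\eta)t_*$.
* The process $1-e^{-W_{2\rho}}$ is a submartingale up to $S$. So (12) gives $\mathbb E\int_0^S(1-e^{-W_{2\rho}})\le C\eta t_*$.
* Before $S$, $p(|x|>\rho)\le\kappa_K^{-1/2}+1_{\bar x<-\rho/2}+4V/\rho^2$. The expected integral of this bound is $o(t_*)$, by (9) and $\sigma/\rho^2=o(t_*)$.

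By (12), the left side of (14) is at most $\mathbb Ex^*+2\sigma\mathbb P(\zeta<t_*)+o(\sigma)$. Combining this with (9) proves the lemma. ∎

### 3.3 Proof of (4) and (5)

Apply Lemma 2 with $\varphi=\mathrm{id}$. Apply Lemma 3 on consecutive intervals of length $t_*$ within the window; the probabilities in its error term sum to at most $1$. Together they give

$$|\mathbb E[\xi_j\mid\mathcal F_{S_j}]|\le C\eta\beta+C(\sigma+\eta_K^2).$$

Since $|\xi_j|\le C\beta$, the martingale part of $\sum_j\xi_j$ has variance $O(\beta)$. Letting $K\to\infty$ and then $\eta\to0$ proves (4).

For (5), work at time $(t\sigma/v)\wedge S_1$; constants may now depend on $t$. Initially $D=O(\rho)$. From (2), (7) and (8),

$$c\,\mathbb EA-C\sigma\le\mathbb E\bar x-x_0\le C\sigma+C\eta\,\mathbb EA .$$

So $\mathbb EA=O(\sigma)$, and $\mathbb P(S_1\le t\sigma/v)\to0$.

Lemma 3 now gives $\mathbb EX^K_t\ge Ft-C\eta$, while (8) gives $\mathbb EX_t^K+\mathbb ED/\sigma\le Ft+C\eta$. Since $D\ge-C\rho$, we get $\mathbb E|D|\le C\eta\sigma$. As $\eta$ is arbitrary, $\mathbb EX_t^K\to Ft$, and (7) gives the second part of (5).

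Let $0\le\phi'\le1$, and apply (7) and (8) to $\varphi(x)=\sigma\phi((x-x_0)/\sigma)$. This gives $\mathbb E(R_\phi)_+\to0$. The same holds for $\mathrm{id}-\phi$, and

$$\mathbb ER_\phi+\mathbb ER_{\mathrm{id}-\phi}=\mathbb ER_{\rm id}\to0 .$$

Hence $\mathbb E|R_\phi|\to0$. Sines and cosines are linear combinations of such functions, so (5) holds.

## 4. The case $\kappa<\infty$

We use the trait coordinate $y=K(x-x_0)$ and measure time in units of $K$. The generator becomes $\mathcal L=KL=\mathcal L_0+\mathcal L_1$. Put

$$\epsilon=Ku\kappa_K^2,\qquad U=\mathrm{Var}(y),\qquad U_k=\langle|y-\bar y|^k\rangle,\qquad \Gamma(f)=K\sum_i\big(b_i(\nabla_i^+f)^2+d_i(\nabla_i^-f)^2\big).$$

Condition $(\star)$ says that $\epsilon\to0$. Before $\tau$, we have $\Gamma(\langle\phi\rangle)\asymp\mathrm{Var}(\phi)$, and the diameter in the $y$ coordinate is $o(K)$.

Either $m$ is centred or $\kappa_K$ is bounded below. In both cases, for $f\in C^2$,

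$$\Big|\int[f(\kappa_Kh)-f(0)]\,m(x,dh)\Big|\le C\kappa_K^2\sup_{|t|\le\kappa_K}(|f'(t)|+|f''(t)|). \tag{15}$$

Fix any deterministic horizons $t_K$, and write

$$[f]=\frac1{1+\epsilon t_K}\,\mathbb E\int_0^{t_K\wedge\tau}f(\nu_s)\,ds .$$

Then $[\epsilon]\le1$. By Dynkin's formula, $[-\mathcal Lf]\le f(\nu_0)$ whenever $f\ge0$.

### 4.1 A Lyapunov function

Let $\phi_+=e^{2\lambda(y-\bar y)}$, $\phi_-=e^{-\lambda(y-\bar y)}$, $Z_\pm=\langle\phi_\pm\rangle\ge1$ and $\mathcal E=(Z_+Z_-)^a$.

**Lemma 4.** *For suitable constants $\lambda,a>0$, before $\tau$,*

$$\mathcal L\mathcal E\le C\epsilon-c\,(\mathcal EU+U_4+\mathcal E-1). \tag{16}$$

*In particular, $[\mathcal EU+U_4]\le C$.*

*Proof.* The map $\mathcal Hf=e^{-f}\mathcal L_0e^f$ is convex in $f$.

Let $Z=\langle\phi\rangle$ for a fixed function $\phi>0$, and let $\chi^2=\mathrm{Var}(\phi)/Z^2$. The relative jumps $t=\nabla_i^\pm Z/Z$ lie in $[-1,1]$. On that interval, $(1+t)^s-1\le s(t-t^2/16)$ for $0<s\le1/2$. By (1),

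$$\mathcal H(s\log Z)\le s(C\chi\sqrt U-c\chi^2)\le s(CU-c\chi^2),$$

with constants independent of $\phi$. By (2), $\mathcal H(-s\bar y)\le-csU$ for small $s>0$.

Now $\log\mathcal E$ is the average of $3a\log\langle e^{2\lambda y}\rangle$, $3a\log\langle e^{-\lambda y}\rangle$ and $-3a\lambda\bar y$. Choose $\lambda$ large and then $a$ small. Convexity gives

$$\mathcal L_0\mathcal E\le-c\,\mathcal E\,\Xi,\qquad \Xi=U+\chi_+^2+\chi_-^2,\qquad\chi_\pm^2=\mathrm{Var}(\phi_\pm)/Z_\pm^2 .$$

For $|t|\le\kappa_K$, the first two derivatives of $t\mapsto\mathcal E(\nu+\delta_{y_i+t})$ are bounded by

$$\frac{C\,\mathcal E(\nu)}N\Big(1+\frac{\phi_+(y_i)}{Z_+}+\frac{\phi_-(y_i)}{Z_-}\Big).$$

Summing over $i$ and using (15) gives $\mathcal L_1\mathcal E\le C\epsilon\mathcal E$. Since $\epsilon\to0$, it remains to prove that $U_4+\mathcal E-1\le C\mathcal E\,\Xi$.

Suppose that $\Xi>1/10$. The bound $p(|y-\bar y|>s)\le2Z_+Z_-e^{-\lambda s}$ gives $U_4\le C(1+\log\mathcal E)^4\le C\mathcal E$, which suffices.

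Suppose that $\Xi\le1/10$. Then $p(|y-\bar y|\le1)\ge9/10$. It follows that $Z_\pm\le2e^{2\lambda}$, since otherwise $\chi_\pm^2\ge9/40$. Comparing distant points with points of this central interval gives

$$\langle\phi_\pm^2\,1_{\pm(y-\bar y)\ge2}\rangle\le C\,\mathrm{Var}(\phi_\pm)\le C\chi_\pm^2 .$$

The functions $(y-\bar y)^4$ and $\phi_\pm-1-\log\phi_\pm$ are bounded by a constant times the sum of $(y-\bar y)^2$ and these two integrands. So $U_4$ and $Z_\pm-1$ are at most $C\Xi$. ∎

### 4.2 The population has essentially at most two types

A *sampling statistic* $Q$ is the average of a symmetric kernel over all sets of $n$ distinct individuals, where $n\in\{2,3\}$. The kernel takes values in $[0,1]$ and vanishes when two of its traits coincide. Thus $Q(\nu_0)=0$.

**Lemma 5.** *For every sampling statistic $Q$ and every $\eta\in(0,1)$,*

$$[Q]\le C+C[\,|\mathcal L_1Q|\,],\qquad [\Gamma(Q)1_{Q\le\eta}]\le C\eta^2\big(1+[\,|\mathcal L_1\log(1+Q/\eta)|\,]\big). \tag{17}$$

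*If $[\,|\mathcal L_1G(Q)|\,]\to0$ for every $G\in C^2[0,1]$, then $[Q]\to0$.*

*Proof.* Let $Q_i$ be the average over the sets that contain $i$. Counting gives

$$Q(\nu-\delta_{y_i})=\frac{NQ-nQ_i}{N-n},\qquad Q(\nu+\delta_{y_i})=\frac{N+1-n}{N+1}\Big(Q+\frac nNQ_i\Big).$$

Both values are at most $2Q$. These formulas also give $\Gamma(Q)\le CQ$, $\sum_i\nabla_i^-Q=0$ and $\sum_i\nabla_i^+Q=-n(n-1)Q/(N+1)$.

Split $b_i$ and $d_i$ into their population means and deviations. The deviations have variance at most $CU/K^2$. By Cauchy–Schwarz,

$$\mathcal L_0Q\le-cQ+C\sqrt{U\,\Gamma(Q)}. \tag{18}$$

Using $\log(1+t)\le t-ct^2$ on $(-1,1]$, we deduce

$$\mathcal L_0\log(1+Q/\eta)\le CU-c\,\Gamma(Q)/(\eta+Q)^2. \tag{19}$$

Since $[U]\le C$ and $\Gamma(Q)\le CQ$, these two inequalities give (17).

For the last assertion, put $B=\sqrt{\log(1/\eta)}$, $\Lambda=B^{-1}\log(1+Q/\eta^2)$ and $f=\min(\Lambda,\mathcal E)$, with $\eta$ small. Where $\mathcal E<\Lambda$ we have $Q\ge\eta^2$, so (16) gives $\mathcal Lf\le C\epsilon Q/\eta^2-cU$. Elsewhere, (19) gives $\mathcal Lf\le CU/B+|\mathcal L_1\Lambda|$. Since $f(\nu_0)=0$ and $[Q]\le C$,

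$$\limsup\,[U1_{\mathcal E<\Lambda}]\le C/B .$$

If $Q>\eta$, then $\Lambda\ge B$, so either $\mathcal E<\Lambda$ or $\mathcal E\ge B$. By Lemma 4, $[U1_{\mathcal E\ge B}]\le C/B$. Hence $\limsup[U1_{Q>\eta}]\le C/B$.

Finally, average (18) and split according to whether $Q\le\eta$. Cauchy–Schwarz and (17) give $\limsup[Q]\le C(\eta+B^{-1/2})$. Let $\eta\to0$. ∎

Put $R=1+\sup_K\kappa_K$. Let $\varrho$ be the least possible value of $p(\mathbb R\setminus\{y,y'\})$ over pairs with $|y-y'|\le R$. Define

$$\mathcal R=U_3\quad\text{if }\kappa=0,\qquad\qquad \mathcal R=\varrho+\sqrt{\varrho\,U_4}\quad\text{if }\kappa>0 .$$

**Lemma 6.** $[\mathcal R]\to0$.

*Proof.* Let $\kappa=0$. Take $n=2$ and a smooth kernel, depending on $y-y'$, which equals $0$ for $|y-y'|\le\eta$ and $1$ for $|y-y'|\ge2\eta$. For $|t|\le\kappa_K\le\eta/2$, the first two derivatives of $G(Q(\nu+\delta_{y_i+t}))$ are at most $C_{G,\eta}\,p(|y-y_i|>\eta/2)/N$.

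By (15), $|\mathcal L_1G(Q)|\le C_{G,\eta}\,\epsilon U$. So $[Q]\to0$ by Lemma 5. Since $U_3\le4\eta U+CU_4^{3/4}Q^{1/4}$, Hölder's inequality and Lemma 4 give $[U_3]\to0$.

Now let $\kappa>0$, so that $Ku\le C\epsilon$. Consider three sampling statistics:

* $H$, the probability that two sampled traits differ;
* $Q^{(2)}$, the probability that they differ by more than $R$;
* $Q^{(3)}$, the probability that three sampled traits are all distinct.

We have $|\mathcal L_1G(H)|\le C\epsilon\|G'\|_\infty$. By (17), $[H]\le C$ and $[\Gamma(H)1_{H\le\eta}]\le C\eta$.

The fraction of individuals outside the most common type lies between $H/2$ and $H$. If $H\le1/10$, each of them has $H_i\ge9/10$, and hence $|\nabla_i^-H|\ge c/N$. Thus $\Gamma(H)\ge cH$ in that case, and $[H1_{H\le\eta}]\le C\eta$ for $\eta\le1/10$.

Replacing a clonal child of $i$ by a mutant changes $Q^{(3)}$ by at most $CH/N$. It changes $Q^{(2)}$ by at most $Cp(y\ne y_i)/N$. So both statistics satisfy $|\mathcal L_1G(Q)|\le C_G\,\epsilon H$, and Lemma 5 gives $[Q^{(2)}+Q^{(3)}]\to0$.

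Conditioning on the first two sampled individuals gives $Q^{(3)}\ge(H-Q^{(2)})\varrho$. Also $\varrho\le H$. Therefore

$$\varrho\le H1_{H\le\eta}+(Q^{(2)}+Q^{(3)})/\eta .$$

This shows that $[\varrho]\to0$. Cauchy–Schwarz and $[U_4]\le C$ finish the proof. ∎

### 4.3 The corrector

In a given window, define

$$\mathcal B\varphi(z)=\frac1\kappa\int[\varphi(z+\kappa h)-\varphi(z)]\,\Pi(dh)\quad(\kappa>0),\qquad \mathcal B\varphi=\tfrac12\mu bm_2(\varphi''+\gamma\varphi')\quad(\kappa=0).$$

In both cases $\mathcal B\,\mathrm{id}=F$.

**Lemma 7.** *Let $\varphi$ be smooth, with all derivatives of positive order bounded. There is a function $\Psi(p)$ such that $|\Psi-\varphi(\bar y)|\le C\min(U,1)$ and, in the window,*

$$|\mathcal L\Psi-\epsilon\,\mathcal B\varphi(\bar y)|\le C\mathcal R+o(1)(\epsilon+U).$$

*The bracket of the martingale part of $\Psi$ grows at rate at most $C(\epsilon+U)$. The estimates depend on $\varphi$ only through the bounds on its derivatives.*

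*Proof.* Let $I_{y,y'}(z)$ be the function of the form $c_1+c_2e^{-\gamma z}$ that agrees with $\varphi$ at $y$ and $y'$. Divided differences in the variable $e^{-\gamma z}$ show that

$$I_{y,y'}(z)-\varphi(z)=(z-y)(y'-z)\,\psi(y,y',z),$$

where $\psi$ is smooth and symmetric in $y,y'$. Applying $\partial_z^2+\gamma\partial_z$ gives $2\psi(z,z,z)=(\varphi''+\gamma\varphi')(z)$.

Take a smooth, compactly supported $\vartheta$ equal to $1$ on $[-R,R]$. Set

$$k(y,y',z)=\tfrac12(y-y')^2\,\psi(y,y',z)\,\vartheta(y-z)\,\vartheta(y'-z),\qquad \Psi=\varphi(\bar y)+\iint k(y,y',\bar y)\,p(dy)\,p(dy').$$

The kernel $k$ and its derivatives are bounded, and $|k|+|k_z|+|k_{zz}|\le C\min((y-y')^2,1)$. This gives the first claim. If $p$ is carried by two points $y,y'$ at distance at most $R$, then $\Psi=I_{y,y'}(\bar y)$.

*The mutation-free part.* Let $\Psi_i(t)=\Psi(p+t(\delta_{y_i}-p))$. A birth corresponds to $t=1/(N+1)$ and a death to $t=-1/(N-1)$. Between these values,

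$$|\Psi_i^{(j)}|\le Ce_i^j\quad(j=1,2,3),\qquad e_i=\langle|y-y_i|\rangle .$$

We have $N^{-1}\sum_ie_i^2\le2U$ and $\max_ie_i=o(K)$. A mutant birth changes $\Psi$ by at most $C(e_i+\kappa_K)/N$. These bounds give the estimate on the bracket. Since $\sum_i\Psi_i'(0)=0$, Taylor's formula gives

$$\mathcal L_0\Psi=\frac b{\bar n}\,\mathcal G+o(1)U,\qquad \mathcal G=\frac1N\sum_i\big(\gamma(y_i-\bar y)\Psi_i'(0)+\Psi_i''(0)\big).$$

Differentiating explicitly, and using $k(y,y,z)=0$,

$$\mathcal G=U(\varphi''+\gamma\varphi')(\bar y)+\iint\big[-2k+(y-\bar y)(2\gamma k+4k_z)+U(\gamma k_z+k_{zz})\big]\,p(dy)\,p(dy'). \tag{20}$$

We show that $|\mathcal G|\le C\mathcal R$. By the value of $\psi$ on the diagonal, $\iint2k$ cancels the first term of (20) up to $O(U_3)$. The remaining terms are also $O(U_3)$. This settles the case $\kappa=0$.

For $\kappa>0$, note that on two-point laws with gap at most $R$ we have $\mathcal G=U(I''+\gamma I')(\bar y)=0$.

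Suppose that $\varrho\le1/2$. Move the mass outside an optimal pair to the heavier point $y_*$ of that pair. This couples $Y\sim p$ with a variable $Y'$ whose law has $\mathcal G=0$, and $\mathbb P(Y\ne Y')=\varrho$. Since $p(\{y_*\})\ge1/4$, we have $\mathbb E|Y-Y'|^4\le CU_4$. The kernels in (20) are bounded and Lipschitz, and $Y'$ has range at most $R$. Hence

$$|\mathcal G|\le C\,\mathbb E\big(|Y-Y'|+|Y-Y'|^2\big)\le C\mathcal R .$$

If $\varrho>1/2$, use instead $|\mathcal G|\le C(1+U)\le C\mathcal R$.

*The mutation part.* The first variation of $\Psi$ is

$$\Theta(p,w)=\Big(\varphi'(\bar y)+\iint k_z\,dp\,dp\Big)w+2\int k(w,y',\bar y)\,p(dy').$$

Both $\partial_w\Theta$ and $\partial_w^2\Theta$ are Lipschitz in $w$, and in $p$ for the Wasserstein-1 distance. Moreover, $(N+1)\frac d{dw}\Psi(\nu+\delta_w)$ equals $\partial_w\Theta$ evaluated at the new empirical measure. It follows that, for $|t|\le\kappa_K$, the function

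$$t\mapsto(N+1)\Psi(\nu+\delta_{y_i+t})-\Theta(\delta_{\bar y},\bar y+t)$$

has first and second derivatives $O(\sqrt U+|y_i-\bar y|+1/N)$.

For $|t|\le R$, the two-point formula for $\Psi$ gives

$$\Theta(\delta_z,z+t)-\Theta(\delta_z,z)=t\,I_{z,z+t}'(z)=\frac{\gamma t}{1-e^{-\gamma t}}\,[\varphi(z+t)-\varphi(z)].$$

For small $t$ this equals $t\varphi'+\frac12t^2(\varphi''+\gamma\varphi')+O(|t|^3)$. By (15), in both cases,

$$\mathcal L_1\Psi=\epsilon\big(\mathcal B\varphi(\bar y)+o(1)+O(\sqrt U)\big).$$

Since $\epsilon\sqrt U\le\sqrt\epsilon\,(\epsilon+U)$, the lemma follows. ∎

### 4.4 Proof of (4) and (5)

For (4), take $t_K=TK/\epsilon$, which is $T/v$ in the original units. Use Lemma 7 with $\varphi=\mathrm{id}$ in each window. Then $K\sum_{j<k}\xi_j$ is the sum of three terms:

* boundary terms, of total size $O(1/\beta)=o(K)$;
* a drift error, whose total absolute value has expectation $o(1+\epsilon t_K)=o(K)$, by Lemmas 4 and 6;
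* a martingale with variance $O(K)$.

This proves (4).

For (5), take $t_K=K\Delta t/\epsilon$, so that $1+\epsilon t_K=O(1)$. Lemma 4 gives $\mathbb EA=K^{-1}\mathbb E\int(\epsilon+U)=O(1/K)$, which is the first statement.

Apply (16) to $e^{cs}(\mathcal E_s-1)$. This gives $\mathbb E[(\mathcal E_s-1)1_{s<\tau}]\le C\epsilon$ for every $s$. Since $Z_++2Z_--3\ge\lambda^2U$, we get $U\to0$ in probability at time $t_K$. This implies the second statement.

The third statement follows from Lemmas 6 and 7 with $\varphi(y)=\phi(y/(K\Delta))$. Indeed, $\Psi-\varphi(\bar y)\to0$ in $L^1$ at both end times, and $K\Delta\,\mathcal B\varphi(y)-\mathcal A\phi(y/(K\Delta))\to0$ uniformly.

This completes the proof of Theorem 2 and of the convergence in Theorem 1.

## 5. Necessity of $(\star)$

Suppose that $Ku\log(1+\kappa_K^2)\ge c_0>0$ along a subsequence. Constants may now depend on $c_0$.

The per capita growth rate is uniformly positive when $N/K$ is small, and uniformly negative when $N/K$ is large. Apply the exponential estimate of Lemma 1 to $e^{\pm aN}$, with $a$ small. It shows that $cK\le N\le CK$ up to time $1/v$, with probability tending to $1$. We stop the process when these bounds fail.

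Until then, $r$ is uniformly Lipschitz. If $\phi\ge0$ is a nondecreasing function of $|x-x_0|$, then (1) and Chebyshev's association inequality give

$$L_0\langle\phi\rangle\le C\langle|x-x_0|\phi\rangle+C\langle|x-x_0|\rangle\langle\phi\rangle\le 2C\langle|x-x_0|\phi\rangle. \tag{21}$$

Below, $B$ is a large constant and $t>0$ is small and fixed.

**Case $\kappa=\infty$: there is no time to complete a substitution.** Let $t_K=t\sigma/v$. Then $\sigma t_K\le Ct\log\kappa_K$ and $ut_K=t/\kappa_K$. Put

$$Z_s=\big\langle e^{\lambda(s)|x-x_0|/\sigma}\big\rangle,\qquad\lambda(s)=1+B\sigma(t_K-s).$$

By (21), $(\partial_s+L_0)Z\le0$. Also $L_1Z\le Cue^{\lambda(0)}Z$. Hence

$$\mathbb EZ_{t_K}\le\exp\big(C\kappa_K^{\,Ct-1}\big)\to1$$

if $t$ is small. Since $Z\ge1+\langle|x-x_0|\rangle/\sigma$, the rescaled population at time $t$ concentrates at $0$. But $\mathbb P(X_t\neq0)>0$ unless $X\equiv0$.

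**Case $\kappa<\infty$: the population does not concentrate.** Use the units of Section 4. Now $\epsilon\ge c_0$, so the horizon $t_K=K\Delta t/\epsilon$ is at most $Ct$. Put

$$Z_s=\langle\cosh(\lambda(s)y)\rangle,\qquad\lambda(s)=1+B(t_K-s).$$

Apply (21) to $\cosh(\lambda y)-1$, and apply (15). This gives $(\partial_s+\mathcal L)Z\le C\epsilon Z$. Therefore $\mathbb E\langle y^2\rangle_s\le Ct$ for $s\le t_K$.

Let $\theta=1/(1+\kappa)$ and

$$Q=1-|\langle e^{i\theta y}\rangle|^2=\iint\big(1-\cos\theta(y-y')\big)\,p(dy)\,p(dy').$$

By (1) and $\Gamma(\langle\phi\rangle)\le C\,\mathrm{Var}(\phi)$, we have $|\mathcal L_0Q|\le CU$. Replacing a clonal child of $i$ by a mutant with step $h$ changes $Q$ by

$$\frac2{(N+1)^2}\sum_j\Big[\cos\theta(y_i-y_j)\,\big(1-\cos(\theta\kappa_Kh)\big)+\sin\theta(y_i-y_j)\,\sin(\theta\kappa_Kh)\Big].$$

Since $m_2(x_0)>0$, (A2) and (15) give $\mathcal L_1Q\ge\epsilon(c-C\langle|y|\rangle)$. As $\epsilon t_K\asymp t$,

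$$\liminf\mathbb EQ_{t_K}\ge ct-Ct^{3/2}-Ct^2>0$$

for small $t$. Convergence to a multiple of a Dirac mass would force $\mathbb EQ_{t_K}\to0$. This contradiction completes the proof of Theorem 1. ∎
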